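\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Counterexamples to the relative Noether bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restricting a representation of a finite group to a subgroup of index $n$ lowers its Noether number by a factor of at most $n$, provided that $n!$ is invertible in the base field. It has been conjectured that invertibility of $n$ suffices; this problem is known as the baby Noether gap. We disprove the conjecture in every positive characteristic $p$. For each $n\ge p$ the ratio of the two Noether numbers is unbounded, already for representations over finite fields. More precisely, once the permutation group induced on the cosets is fixed, the ratio is bounded if and only if the order of this group is prime to $p$.
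\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and let $\F$ be the algebraic closure of the field with $p$ elements. For a finite group $G$ and a finite dimensional $\F G$-module $W$, denote by $S(W)^G$ the algebra of $G$-invariants in the symmetric algebra $S(W)$. A homogeneous invariant of positive degree is {\it indecomposable} if it lies outside $(S(W)^G_+)^2$, where the subscript $+$ indicates the part of positive degree. The {\it Noether number} $\beta(G,W)$ is the largest degree of an indecomposable invariant. It does not change under extension of scalars, and $W$ is defined over a finite subfield of $\F$. So each example below exists over a finite field and over all its extensions.

Our subject is the {\it relative Noether bound}
\begin{equation}\label{eq:relative}
\beta(G,W)\le |G:H|\,\beta(H,W),
\end{equation}
where $H$ is a subgroup of $G$. For $H=\{1\}$ and $p\nmid |G|$ this is the theorem of Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty}, which extends Noether's bound \cite{noether} from characteristic zero. Relative bounds go back to Schmid \cite{schmid}, and they are the basis of inductive estimates of Noether numbers, see \cite{sezer}, \cite{fleischmann:2}, \cite{knop}, \cite{CzD:1}. Inequality \eqref{eq:relative} is known when $p>|G:H|$, when $H$ is normal of index prime to $p$, and when $p\nmid |G|$. These cases can be collected in one statement:

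\begin{lemma}\label{lemma:known}
Let $N$ be the intersection of the conjugates of $H$ in $G$. If $p$ does not divide $|G:N|$, then \eqref{eq:relative} holds.
\end{lemma}

\begin{proof}
Put $n=|G:H|$ and $J=S(W)^N_+$. By \cite[Proposition 1.6]{CzD:1}, if a finite group $\Gamma$ of order prime to $p$ acts on a commutative non-unital $\F$-algebra $J$ and $\Lambda$ is a subgroup of index $n$, then $(J^\Lambda)^n\subseteq J^\Lambda J^\Gamma+J^\Gamma$. We apply this to $G/N$ and $H/N$. A homogeneous $G$-invariant of degree greater than $n\beta(H,W)$ lies in $(J^H)^{n+1}\subseteq J^HJ^G$, and averaging over $G/N$ shows that it lies in $(J^G)^2$.
\end{proof}

It has been conjectured that \eqref{eq:relative} holds whenever $p\nmid |G:H|$. The conjecture is stated in this form in \cite[Remark 1.9]{CzD:1}, and the problem is called the {\it baby Noether gap} in \cite[Remark 3.8.5 (b)]{derksen-kemper} and \cite[p.~1222]{kemper}. Two close analogues are true. Knop \cite[Theorem 2.1]{knop} proved the corresponding inequality for the nilpotency index of the maximal ideal of the coinvariant algebra, assuming only that the index is invertible. Kohls and Kraft \cite{kohls-kraft} proved a relative bound for separating invariants with no assumption on the index.

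We show that the conjecture is false, and that no function of the index can replace the factor $|G:H|$. A subgroup is called {\it core-free} if the intersection of its conjugates is trivial.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite group of order divisible by $p$, and let $r\ge 2$ be an integer. Then there is a finite subgroup $G=N\rtimes\Gamma$ of some $\GL(W)$, with $N$ metabelian, such that
\[\beta(G,W)>\frac r3\,\beta(N\Lambda,W)\]
for every core-free subgroup $\Lambda$ of $\Gamma$.
\end{theorem}

The index $|G:N\Lambda|=|\Gamma:\Lambda|$ does not depend on $r$. Taking a point stabilizer for $\Lambda$, we find that Lemma~\ref{lemma:known} is best possible:

\begin{corollary}\label{cor:classification}
Let $\Gamma$ be a finite transitive permutation group, and consider the triples $(G,H,W)$ for which the permutation group induced by $G$ on $G/H$ is $\Gamma$. If $p\nmid|\Gamma|$, then all of them satisfy \eqref{eq:relative}. If $p$ divides $|\Gamma|$, then the ratio $\beta(G,W)/\beta(H,W)$ is unbounded on them.
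\end{corollary}

\begin{example}
The following choices of $\Gamma$ show the range of the counterexamples.
\begin{enumerate}
\item Taking symmetric groups, we see that \eqref{eq:relative} holds for all pairs $H\le G$ of index $n$ if and only if $n<p$. The smallest instance of the conjecture that was open, $p=2$ and $n=3$, is already false.
\item If $n$ is a prime congruent to $1$ modulo $p$, then the non-abelian group $\Gamma=C_n\rtimes C_p$ gives counterexamples in which $G$ is solvable and $H$ has prime index.
\item If $\Gamma$ is simple of order divisible by $p$, then a single representation serves for all proper subgroups of $G$ containing $N$.
\end{enumerate}
\end{example}

The difficulty in Theorem~\ref{thm:main} is to bound the degrees of all generators of $S(W)^{N\Lambda}$. We reduce this to a question about invariants of bounded degree, for which we need some terminology. Write $[r]=\{1,\dots,r\}$, let $e_1,\dots,e_r$ be the standard basis of $\Z^r$, and put $\mathbf 1=e_1+\dots+e_r$. A {\it weighted space} is a finite dimensional $\Z^r$-graded vector space $V$. The algebra $S(V)$ is then graded by degree and by weight, and an element homogeneous for both gradings is {\it bihomogeneous}. A weight is {\it admissible} if it has no positive coordinate, or if it is a positive multiple of some $e_t$. For $\ell$ prime to $p$ let $\mu_\ell\subset\F^\times$ be the group of $\ell$th roots of unity. An element $\varepsilon\in\mu_\ell^r$ acts on the vectors of weight $w$ by the scalar $\prod_t\varepsilon_t^{w_t}$.

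Given a positive integer $D$, consider two conditions on a finite group $K\le\GL(V)$:
\begin{itemize}
\item[$(\mathrm A_D)$] Every $K$-invariant of degree at most $D$ is a polynomial in bihomogeneous $K$-invariants of admissible weight.
\item[$(\mathrm B_D)$] There is an indecomposable bihomogeneous $K$-invariant of degree $D$ and weight $\mathbf 1$.
\end{itemize}
The first of the two results behind Theorem~\ref{thm:main} provides groups with these properties.

\begin{theorem}\label{thm:low}
Let $\Gamma$ and $r$ be as in Theorem~\ref{thm:main}. There exist a weighted space $V$ with a faithful weight preserving action of $\Gamma$, and a positive integer $D$, with the following property. For every $\ell$ prime to $p$ there is a finite abelian group $N_0\le\GL(V)$, normalized by $\Gamma$ and by $\mu_\ell^r$, such that
\begin{itemize}
\item[(i)] $N_0\Lambda$ satisfies $(\mathrm A_D)$ for every core-free subgroup $\Lambda$ of $\Gamma$;
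\item[(ii)] $N_0\Gamma$ satisfies $(\mathrm B_D)$;
\item[(iii)] $\Gamma$ meets the subgroup $N_0\,\mu_\ell^r\,\F^\times$ of $\GL(V)$ trivially.
\end{itemize}
\end{theorem}

The second turns the two conditions into bounds for Noether numbers. It requires no information on the invariants of degree greater than $D$.

\begin{theorem}\label{thm:diagonal}
For every weighted space $V$ and positive integer $D$ there is an integer $\ell$ prime to $p$ with the following property. Let $G_0\le\GL(V)$ be a finite group normalized by $\mu_\ell^r$, and let it act on $W=V\oplus\F^{2r}$, trivially on the second summand. Then there exist a positive integer $E$ and a finite abelian group $\Delta\le \GL(W)$, acting diagonally on $\F^{2r}$ and through $\mu_\ell^r\,\F^\times$ on $V$, such that for every subgroup $K\le G_0$ normalized by $\mu_\ell^r$:
\begin{itemize}
\item[(i)] if $K$ satisfies $(\mathrm A_D)$, then $\beta(K\Delta,W)\le 3E$;
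\item[(ii)] if $K$ satisfies $(\mathrm B_D)$, then $\beta(K\Delta,W)> rE$.
\end{itemize}
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
Take $V$ and $D$ from Theorem~\ref{thm:low}, then $\ell$ from Theorem~\ref{thm:diagonal}, and then $N_0$ from Theorem~\ref{thm:low}. Apply Theorem~\ref{thm:diagonal} to $G_0=N_0\Gamma$. The group $\Delta$ normalizes $N_0$ and commutes with $\Gamma$. Hence $N=N_0\Delta$ is metabelian and is normalized by $\Gamma$, and $N\cap\Gamma=\{1\}$ by Theorem~\ref{thm:low} (iii). We have $\beta(N\Gamma,W)>rE$, whereas $\beta(N\Lambda,W)\le 3E$ for core-free $\Lambda$.
\end{proofof}

Section~\ref{sec:algebra} constructs a finite dimensional algebra for which the analogue of \eqref{eq:relative} fails. In Section~\ref{sec:low} we derive Theorem~\ref{thm:low} from it, using finite subgroups of groups of the kind introduced by Nagata \cite{nagata} for Hilbert's fourteenth problem. Section~\ref{sec:diagonal} contains the proof of Theorem~\ref{thm:diagonal} and can be read independently.

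\section{Finite dimensional algebras}\label{sec:algebra}

By a {\it multigraded algebra} we mean a commutative $\F$-algebra $A=\bigoplus_{\alpha\in\mathbb N_0^r}A_\alpha$ with $A_0=\F$. Group actions on it are assumed to preserve the multigrading. For $I\subseteq[r]$ we write $A_I$ for the component of multidegree $\sum_{i\in I}e_i$, and we abbreviate $A_{\{i\}}$ to $A_i$. The algebra is {\it multilinear} if it is finite dimensional and $A=\bigoplus_I A_I$. A product of subspaces stands for the span of the products of their elements. For a finite group $K$ we write $\tau^K=\sum_{g\in K}g$ for the transfer.

In this section and the next, $\Gamma$ and $r$ are as in Theorem~\ref{thm:main}, and $C$ is a subgroup of order $p$ in $\Gamma$. The following lemma refines the familiar fact that modular vector invariants include indecomposable elements of arbitrarily large degree (see Richman \cite{richman}).

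\begin{lemma}\label{lemma:T}
There exist a multilinear algebra $T$ with an action of $C$, and a linear form $\lambda$ on $T_{[r]}$, such that
\begin{itemize}
\item[(a)] $T_I=\prod_{i\in I}T_i$ for all $I\subseteq[r]$, and $T_I^C=\prod_{i\in I}T_i^C$ for all $I\subsetneq[r]$;
\item[(b)] $\lambda$ vanishes on $T_1^C\cdots T_r^C$, and $\lambda(\tau^C(t_0))=1$ for some $t_0\in T_{[r]}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_I$ be the space of functions $C^I\to\F$, on which $C$ acts by simultaneous translation of the arguments. Make $Q=\bigoplus_IQ_I$ an algebra by defining the product of $f\in Q_I$ and $f'\in Q_{I'}$ to be $f\otimes f'\in Q_{I\cup I'}$ if $I\cap I'=\emptyset$, and zero otherwise. It is generated by $Q_1,\dots,Q_r$. For $f\in Q_{[r]}$ set
\[\lambda_0(f)=\sum_{\sigma_2,\dots,\sigma_r\in C}f(1,\sigma_2,\dots,\sigma_r).\]
If $t_0$ is the characteristic function of a point, then $\lambda_0(\tau^C(t_0))=1$. If $1\in I\subsetneq[r]$, $f\in Q_I^C$ and $f'\in Q_{[r]\setminus I}^C$, then $\lambda_0(ff')$ is a multiple of the sum of the values of $f'$. That sum is zero, because $f'$ is constant on orbits of length $p$. So $\lambda_0$ vanishes on $(Q_+^C)^2\cap Q_{[r]}$.

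For each $I$ with $2\le |I|<r$ choose a basis of $Q_I^C$. For each element $f$ of this basis introduce $C$-fixed variables $u_{f,i}$ of multidegree $e_i$ $(i\in I)$, and put $u_f=\prod_{i\in I}u_{f,i}$. Let $T$ be the polynomial ring over $Q$ in all these variables, modulo the elements $u_f-f$ and the components whose multidegree is not in $\{0,1\}^r$.

The $u_f$ involve disjoint sets of variables. Hence the polynomial ring over $\F$ in the $u_{f,i}$ is free over the polynomial subring generated by the $u_f$, with a basis consisting of the monomials $m$ divisible by no $u_f$. Consequently, as $C$-modules,
\begin{equation}\label{eq:T}
T_I=\bigoplus_m Q_{I\setminus I(m)}\otimes m,
\end{equation}
where $m$ runs over those basis monomials whose multidegree is $\sum_{i\in I(m)}e_i$ for a subset $I(m)\subseteq I$. For $2\le |I'|<r$ the space $Q_{I'}^C$ is spanned in $T$ by elements $u_f$, so (a) follows.

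Define $\lambda$ to be $\lambda_0$ on the summand of $T_{[r]}$ with $m=1$, and zero on the other summands in \eqref{eq:T}. The space $T_1^C\cdots T_r^C$ is spanned by products of variables and elements of the $Q_i^C$. Replacing each $u_f$ that divides such a product by $f$, we bring it to the form $f_1\cdots f_km$, where $m$ is a basis monomial and $f_j\in Q_{I_j}^C$ with $\emptyset\ne I_j\subsetneq[r]$. If $m=1$, then $k\ge2$. So $\lambda$ vanishes on the product in all cases, and (b) holds.
\end{proof}

Next we induce from $C$ to $\Gamma$, letting the conjugate copies of $T_+$ annihilate each other, as in \cite[Section 2]{CzD:lower}. We then shrink the top component.

\begin{proposition}\label{prop:A}
There is a multilinear algebra $A$ with an action of $\Gamma$ such that
\begin{itemize}
\item[(a)] for every core-free subgroup $\Lambda$, including $\Lambda=\{1\}$, the algebra $A^\Lambda$ is generated by $A_1^\Lambda,\dots,A_r^\Lambda$;
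\item[(b)] $A_{[r]}$ is the regular $\F\Gamma$-module, and $(A_+^\Gamma)^2\cap A_{[r]}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $I\neq\emptyset$ let $R_I$ be the space of pairs $(\varphi,\psi)$ of functions
\[\varphi:\Gamma\to T_I,\qquad \psi:\Gamma\times\Gamma\to\F,\]
where $\varphi(g\sigma)=\sigma^{-1}\cdot\varphi(g)$ for $g\in\Gamma$ and $\sigma\in C$. Pairs in $R_I$ and $R_{I'}$ are multiplied componentwise and pointwise if $I\cap I'=\emptyset$, and their product is zero otherwise. With $R_\emptyset=\F$ this gives a multilinear algebra $R$. The group $\Gamma$ acts by left translation on the argument of $\varphi$ and on the first argument of $\psi$.

For any subgroup $\Lambda\le\Gamma$, evaluation of $\varphi$ at representatives $g$ of the double cosets $\Lambda gC$ gives isomorphisms
\begin{equation}\label{eq:mackey}
R_I^\Lambda\cong\bigoplus_{\Lambda gC}T_I^{\,C\cap g^{-1}\Lambda g}\ \oplus\ \F^{(\Lambda\backslash\Gamma)\times\Gamma}
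\end{equation}
that are compatible with multiplication. Each group $C\cap g^{-1}\Lambda g$ is $C$ or $\{1\}$, so Lemma~\ref{lemma:T} (a) yields
\begin{equation}\label{eq:proper}
R_I^\Lambda=\prod_{i\in I}R_i^\Lambda\qquad\text{for }I\subsetneq[r].
\end{equation}
Let $\F^\Gamma$ be the space of functions on $\Gamma$, with the action by left translation. Define a $\Gamma$-equivariant map $\pi:R_{[r]}\to\F^\Gamma$ by
\[\pi(\varphi,\psi)(g)=\lambda(\varphi(g))+\sum_{a\in\Gamma}\bigl(\psi(ga,a)-\psi(g,a)\bigr).\]
Its kernel is a $\Gamma$-stable ideal of $R$, and we set $A=R/\ker\pi$. Thus $A_I=R_I$ for $I\ne[r]$, and $A_{[r]}$ is identified with the image of $\pi$.

Let $\Lambda$ be core-free. We claim that
\begin{equation}\label{eq:onto}
\pi(R_1^\Lambda\cdots R_r^\Lambda)=(\F^\Gamma)^\Lambda=\F^{\Lambda\backslash\Gamma}.
\end{equation}
The product $R_1^\Lambda\cdots R_r^\Lambda$ contains the last summand of \eqref{eq:mackey} for $I=[r]$. If $\psi$ is the characteristic function of $\Lambda g\times\{a\}$, then $\pi(0,\psi)$ is the difference of the characteristic functions of $\Lambda ga^{-1}$ and $\Lambda g$. In this way we obtain all functions on $\Lambda\backslash\Gamma$ whose values sum to zero. As $\Lambda$ is core-free, there is a $g_0$ with $C\cap g_0^{-1}\Lambda g_0=\{1\}$. Let $\varphi$ be the $\Lambda$-invariant function supported on $\Lambda g_0C$ with $\varphi(g_0\sigma)=\sigma^{-1}\cdot t_0$. Since $t_0\in T_1\cdots T_r$, the pair $(\varphi,0)$ lies in $R_1^\Lambda\cdots R_r^\Lambda$. The values of $\pi(\varphi,0)$ on $\Lambda\backslash\Gamma$ sum to $\lambda(\tau^C(t_0))=1$. This proves \eqref{eq:onto}.

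Statement (a) follows from \eqref{eq:proper} and \eqref{eq:onto}, and the case $\Lambda=\{1\}$ of \eqref{eq:onto} shows that $A_{[r]}=\F^\Gamma$. Finally, by \eqref{eq:proper} for $\Lambda=\Gamma$, the space $(A_+^\Gamma)^2\cap A_{[r]}$ equals $\pi(R_1^\Gamma\cdots R_r^\Gamma)$. For a pair in $R_1^\Gamma\cdots R_r^\Gamma$, the function $\varphi$ is constant with value in $T_1^C\cdots T_r^C$, and $\psi$ is independent of its first argument. By Lemma~\ref{lemma:T} (b), $\pi$ annihilates this pair.
\end{proof}

\section{Invariants of low degree}\label{sec:low}

We first encode the relations of $A$ in two prime ideals. For a module $U=U_1\oplus\dots\oplus U_r$ we regard $S(U)$ as a multigraded algebra with $U_i$ in multidegree $e_i$, and we write $|\alpha|=\sum_i\alpha_i$.

\begin{lemma}\label{lemma:primes}
There exist a faithful $\F\Gamma$-module $U=U_1\oplus\dots\oplus U_r$ and $\Gamma$-stable multihomogeneous prime ideals $P_1,P_2$ of $S(U)$ such that
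\begin{itemize}
\item[(a)] $P_1\cap U=0$;
\item[(b)] $S(U)_\alpha^\Lambda\subseteq\F[U^\Lambda]+P_1^\Lambda+P_2^\Lambda$ whenever $|\alpha|\le r$ and $\Lambda$ is core-free;
\item[(c)] some $F\in S(U)^\Gamma$ of multidegree $\mathbf 1$ lies outside $(S(U)_+^\Gamma)^2+P_1+P_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U'=A_1\oplus\dots\oplus A_r$, and let $J$ be the kernel of the surjection $S(U')\to A$. For each $\alpha$ with $2\le|\alpha|\le r$ fix an index $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. Let $\bar J_\alpha=\{\bar f\mid f\in J_\alpha\}$ be a copy of the $\F\Gamma$-module $J_\alpha$, placed in multidegree $e_{i(\alpha)}$. Take $\Gamma$-fixed variables $s_i$ of multidegree $e_i$, and set
\[U=U'\oplus\bigoplus_{i}\F s_i\oplus\bigoplus_\alpha\bar J_\alpha.\]
This module is faithful, because $A_{[r]}$ is. Let $P_2$ be the ideal generated by the $\bar J_\alpha$. Let $P_1$ be the kernel of the homomorphism
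\[\rho:S(U)\to S(U')[s_1^{\pm1},\dots,s_r^{\pm1}]\]
that fixes $U'$ and the $s_i$ and sends $\bar f\in\bar J_\alpha$ to $fs_{i(\alpha)}s^{-\alpha}$. The map $\rho$ is equivariant, preserves multidegrees, and is injective on $U$. Hence both ideals are $\Gamma$-stable multihomogeneous primes, and (a) holds.

We have $S(U)=S(U')[s_1,\dots,s_r]\oplus P_2$ as $\F\Gamma$-modules, so it suffices to prove (b) for $f\in S(U')^\Lambda_\alpha$. By Proposition~\ref{prop:A} (a) we may subtract an element of $\F[U^\Lambda]$ and assume that $f\in J_\alpha^\Lambda$. If $f\ne0$, then $|\alpha|\ge2$, and $f_2=\bar fs^\alpha/s_{i(\alpha)}$ satisfies $f_2\in P_2^\Lambda$ and $f-f_2\in P_1^\Lambda$.

The composite of $\rho$ with the natural map to $A[s_1^{\pm1},\dots,s_r^{\pm1}]$ annihilates $P_1+P_2$, and its image is $A[s_1,\dots,s_r]$. Setting all $s_i=0$ we obtain an equivariant surjection $S(U)\to A$ of multigraded algebras that annihilates $P_1+P_2$. Choose $F_0\in S(U)_{[r]}$ whose image in the regular module $A_{[r]}$ has non-zero transfer. Then $F=\tau^\Gamma(F_0)$ satisfies (c), by Proposition~\ref{prop:A} (b).
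\end{proof}

The construction below is a multigraded form of Nagata's \cite{nagata}, in which vanishing at given points becomes divisibility of invariants. We need it only in bounded degree, where a finite group is sufficient.

View $S(U)$ as the algebra of polynomial functions on $U^*$. By the Nullstellensatz, for $j=1,2$ there is a non-empty finite $\Gamma$-stable subset $Z_j$ of the zero set of $P_j$ such that
\begin{equation}\label{eq:points}
\text{every $f\in S(U)$ of degree at most $r$ that vanishes on $Z_j$ lies in $P_j$.}
\end{equation}
For $t\in[r]$ let $Z_{j,t}$ be a copy of the $\Gamma$-set $Z_j$, and let $Z$ be the disjoint union of these $2r$ sets. By Lemma~\ref{lemma:primes} (a), evaluation embeds each $U_i$ in $\F^Z$. Let $U_i^\perp\subseteq\F^Z$ be its orthogonal complement for the standard bilinear form.

Let $V$ have basis $x_z,y_{z,i}$ $(z\in Z,\ i\in[r])$, permuted by $\Gamma$ through its action on $Z$. Put
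\[D=r|Z|,\qquad c_{j,t}=\prod_{z\in Z_{j,t}}x_z,\qquad c=\prod_{z\in Z}x_z,\qquad \eta_{z,i}=\frac{y_{z,i}}{x_z},\]
and write $\mathbf c^k=\prod_{j,t}c_{j,t}^{k_{j,t}}$ for $k\in\Z^{2r}$. Define a $\Gamma$-equivariant algebra homomorphism $\theta:S(U)\to S(V)$ by
\[\theta(u)=c\sum_{z\in Z}u(z)\eta_{z,i}\qquad(u\in U_i).\]
The $x_z$ and $\eta_{z,i}$ are algebraically independent, and each $U_i$ embeds in $\F^Z$. Hence the $c_{j,t}$ and the images under $\theta$ of a basis of $U$ are algebraically independent, that is,
\begin{equation}\label{eq:independent}
\sum_k\theta(f_k)\mathbf c^k=0\quad\text{only if all }f_k=0.
\end{equation}
For $f\in S(U)_\alpha$ we have $\theta(f)\equiv f(z)\prod_i(c\eta_{z,i})^{\alpha_i}$ modulo $x_z$, and $x_z$ does not divide the monomial $c\eta_{z,i}$. So for multihomogeneous $f$ and any $t$,
\begin{equation}\label{eq:divides}
c_{j,t}\text{ divides }\theta(f)\iff f\text{ vanishes on }Z_j.
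\end{equation}
We make $V$ a weighted space by setting
\[w(x_z)=De_t\quad(z\in Z_{j,t}),\qquad w(y_{z,i})=e_i+w(x_z)-w(c).\]
These weights are preserved by $\Gamma$. The weight of $c_{j,t}$ is $D|Z_j|e_t$. For $f\in S(U)_\alpha$, the polynomial $\theta(f)$ has degree $|\alpha||Z|$ and weight $\alpha$.

Now let $\ell$ be prime to $p$. Choose a power $q$ of $p$ such that $\ell$ divides $q-1$, $q-1>D$, and each $U_i^\perp$ has a basis in $\F_q^Z$. Let $N_0$ be the group of all transformations
\[x_z\mapsto a_zx_z,\qquad y_{z,i}\mapsto a_z\bigl(y_{z,i}+v_i(z)x_z\bigr),\]
where $v_i\in U_i^\perp\cap\F_q^Z$, $a_z\in\F_q^\times$, and $\prod_{z\in Z_{j,t}}a_z=1$ for all $j,t$. This group is abelian and is normalized by $\Gamma$. It is normalized by $\mu_\ell^r$ as well, because $w(y_{z,i})-w(x_z)$ is independent of $z$ and $\mu_\ell\subset\F_q$. It fixes each $c_{j,t}$ and each $\theta(f)$.

\begin{lemma}\label{lemma:nagata}
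Let $\Lambda$ be any subgroup of $\Gamma$. Every homogeneous $h\in S(V)^{N_0\Lambda}$ of degree at most $D$ is a sum of polynomials of the same degree that have the form $\theta(f)\mathbf c^k$, with $f\in S(U)^\Lambda$ multihomogeneous and $k\in\Z^{2r}$.
\end{lemma}

\begin{proof}
Fix $i$ and $v\in U_i^\perp\cap\F_q^Z$. The substitution $y_{z,i}\mapsto y_{z,i}+av(z)x_z$ turns $h$ into a polynomial in $a$ of degree less than $q$. This polynomial is constant on $\F_q$, hence constant. So $h$, written as a polynomial in the $x_z$ and $\eta_{z,i}$, is invariant under translation of $(\eta_{z,i})_{z}$ by any element of $U_i^\perp$. It is therefore a polynomial in the $x_z$ and in the linear forms $\sum_z u(z)\eta_{z,i}=\theta(u)/c$, where $u\in U_i$ and $i\in[r]$.

Collect the terms of $h$ according to their exponents $d_z$ of the $x_z$ and their degrees $\alpha_i$ in $(\eta_{z,i})_z$. Each resulting summand is a sum of some of the terms of $h\in S(V)$, and it equals $c^{-|\alpha|}\theta(f)\prod_zx_z^{d_z}$ for some $f\in S(U)_\alpha$. Invariance under the diagonal elements of $N_0$ gives $d_z\equiv d_{z'}$ modulo $q-1$ for $z,z'$ in the same set $Z_{j,t}$. As $0\le d_z\le D<q-1$, we get $d_z=d_{z'}$. So the summand has the form $\theta(f)\mathbf c^k$. Different summands have different pairs $(\alpha,k)$, so each $f$ is $\Lambda$-invariant by \eqref{eq:independent}.
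\end{proof}

\bigskip
\begin{proofof}{Theorem~\ref{thm:low}}
(i) By Lemma~\ref{lemma:nagata} it suffices to treat a non-zero polynomial $h=\theta(f)\mathbf c^k$ of degree at most $D$, with $f\in S(U)_\alpha^\Lambda$. Its degree in the variables $y_{z,t}$ $(z\in Z)$ is $\alpha_t$, so $\alpha_t\le D$ for all $t$. Note that the $c_{j,t}$ and the elements of the $\theta(U_i^\Lambda)$ are $N_0\Lambda$-invariants of admissible weight.

Suppose first that $f$ vanishes on $Z_j$ for some $j$. Put $k'_{j,t}=\min\{k_{j,t},-1\}$ for this $j$, and $k'_{j',t}=\min\{k_{j',t},0\}$ for the other index $j'$. The elements $c_{j,t}$ are pairwise coprime, so $h'=\theta(f)\mathbf c^{k'}$ is a polynomial by \eqref{eq:divides}. The $t$th coordinate of its weight is at most $\alpha_t-D\le0$. Since $k\ge k'$ coordinatewise, $h=h'\mathbf c^{k-k'}$ is a product of invariants of admissible weight.

If $f$ vanishes on neither $Z_j$, then $k\ge0$ by \eqref{eq:divides}. Hence $|\alpha||Z|\le D$, that is, $|\alpha|\le r$. By Lemma~\ref{lemma:primes} (b) we can write $f=f_0+f_1+f_2$ with $f_0\in\F[U^\Lambda]$, $f_1\in P_1^\Lambda$ and $f_2\in P_2^\Lambda$, all of multidegree $\alpha$. Then $\theta(f_0)\mathbf c^k$ is a polynomial in invariants of admissible weight, and the previous paragraph applies to $\theta(f_1)\mathbf c^k$ and $\theta(f_2)\mathbf c^k$.

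(ii) Take $F$ from Lemma~\ref{lemma:primes} (c). The $N_0\Gamma$-invariant $\theta(F)$ has degree $D$ and weight $\mathbf 1$. Suppose that it is decomposable. By Lemma~\ref{lemma:nagata} it is a sum of products of two polynomials $\theta(f)\mathbf c^k$ and $\theta(f')\mathbf c^{k'}$ of positive degree, with $f,f'\in S(U)^\Gamma$ multihomogeneous. By \eqref{eq:independent}, $F$ is the sum of those products $ff'$ for which $k+k'=0$ and $ff'$ has multidegree $\mathbf 1$. If $k=0$, then $ff'\in(S(U)^\Gamma_+)^2$. If $k\ne0$, then $k$ or $k'$ has a negative entry, so $f$ or $f'$ lies in $P_1\cup P_2$ by \eqref{eq:divides} and \eqref{eq:points}. This contradicts the choice of $F$.

(iii) The action of $\Gamma$ on $Z$ is faithful, because $U$ is faithful and each $U_i$ embeds equivariantly in $\F^Z$. So every non-identity element of $\Gamma$ moves some line $\F x_z$, whereas $N_0\,\mu_\ell^r\,\F^\times$ stabilizes all these lines.
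\end{proofof}

\section{From weights to degrees}\label{sec:diagonal}

Let $V$ and $D$ be as in Theorem~\ref{thm:diagonal}. Choose a positive integer $\omega$ that bounds the absolute values of the coordinates of all weights occurring in $S(V)$ in degree at most $D$. Put $\kappa=\omega+2$, and choose $\ell\in\{\kappa D+\omega+1,\ \kappa D+\omega+2\}$ prime to $p$. Then
\begin{equation}\label{eq:ell}
\kappa D+1<\ell\le\kappa(D+1),
\end{equation}
and for any non-zero bihomogeneous polynomial of degree $d\le D$ and weight $w$ we have
\begin{equation}\label{eq:range}
0\le\kappa d+w_t<\ell\quad\text{and}\quad|w_t|<\ell\qquad(t\in[r]).
\end{equation}

Let $G_0$ be given. From now on $K$ denotes a subgroup of $G_0$ normalized by $\mu_\ell^r$. The algebra $S(V)^K$ is stable under $\mu_\ell^r$, so it is graded by degree and by weight modulo $\ell$. We call its homogeneous elements for these two gradings {\it $\ell$-homogeneous}.

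Choose a homogeneous system of parameters $\mathcal H$ of $S(V)$ that consists of invariants of the finite group $G_0\mu_\ell^r$. After taking powers we may assume that its elements have a common degree $d_0$, divisible by $\ell$. Their weights are zero modulo $\ell$. Put $L=\kappa d_0$. There is an integer $B\ge L+2\ell$ such that, for every $K$, the part of $S(V)^K$ of degree greater than $D$ is spanned by products
\begin{equation}\label{eq:module}
gh_1\cdots h_k,\qquad k\ge0,\quad h_i\in\mathcal H,\quad \ell\le\kappa\deg g\le B,
\end{equation}
with $g\in S(V)^K$ being $\ell$-homogeneous. Indeed, there are finitely many groups $K$, and each $S(V)^K$ is a finite $\F[\mathcal H]$-module. If a module generator has degree at most $D$, we absorb factors $h_i$ into it until its degree first exceeds $D$, and use \eqref{eq:ell}.

Choose integers $m_1,\dots,m_r$ successively so that
\begin{equation}\label{eq:m}
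m_t\equiv1\pmod{p\,m_1\cdots m_{t-1}},\qquad m_t\ge 3^rrB\,m_1\cdots m_{t-1},
\end{equation}
and put $M_t=\ell m_t$. The $M_t$ are prime to $p$. Since $\ell$ divides $L$, the number $m_tL$ is divisible by $M_t$, and
\begin{equation}\label{eq:congruences}
M_t\equiv\ell\quad\text{and}\quad m_tL\equiv L\pmod{M_s}\qquad\text{for }s<t.
\end{equation}

Introduce new variables $\xi_t,\zeta_t$ for $t\in[r]$. By a {\it term} we now mean a product
\begin{equation}\label{eq:term}
u=f\prod_{t=1}^r\xi_t^{a_t}\zeta_t^{b_t},
\end{equation}
where $f\in S(V)^K$ is non-zero and $\ell$-homogeneous. We write $d(u)$ for the degree of $f$ and $w(u)$ for its weight modulo $\ell$. The term is {\it $t$-balanced} if
\[b_t+w_t(u)\equiv0\pmod\ell\qquad\text{and}\qquad a_t+b_t\equiv\kappa d(u)\pmod{M_t},\]
and it is {\it balanced} if this holds for all $t$. These conditions are additive: if two of the terms $u$, $u'$, $uu'$ are $t$-balanced, then so is the third. The {\it size} of $u$ is
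\[\|u\|=\sum_{t=1}^r\frac{a_t+b_t}{M_t}.\]
The monomials $\xi_t^\ell$ and $\zeta_t^\ell$ are called {\it $t$-packets}. A product of $m_t$ such packets is a balanced term of size $1$, and terms of this kind are called {\it pure}.

\begin{proposition}\label{prop:high}
Every balanced term $u$ with $d(u)>D$ is a polynomial in balanced terms of size at most $1$.
\end{proposition}

\begin{proof}
We may assume that the factor $f$ in \eqref{eq:term} has the form \eqref{eq:module}. We show by descending induction on $t=r,\dots,0$ that $u$ is a product of pure terms, the monomial $\prod_{s\le t}\xi_s^{a_s}\zeta_s^{b_s}$, one term called the {\it head}, and some terms called {\it blocks}, subject to the following conditions.
\begin{itemize}
\item[(a)] For $s>t$, the head and the blocks are $s$-balanced, and each has degree at most $3^rB\prod_{t<i<s}m_i$ in $\xi_s,\zeta_s$.
\item[(b)] Each block $v$ has $w(v)\equiv0$ modulo $\ell$, and $\kappa d(v)\equiv L$ modulo $M_s$ for all $s\le t$.
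\item[(c)] There is an integer $\vartheta$ with $\ell\le\vartheta\le3^{r-t}B$ such that the head $v_0$ has $\kappa d(v_0)\equiv\vartheta$ modulo $M_s$ for all $s\le t$.
\end{itemize}
For $t=r$ the head is $g$ and the blocks are $h_1,\dots,h_k$.

To pass from $t$ to $t-1$, write $\xi_t^{a_t}\zeta_t^{b_t}$ as a product of $t$-packets and a remainder with both exponents less than $\ell$. Perform the following three operations in order, repeating each as often as possible on the old blocks and packets not yet used.
\begin{enumerate}
\item Combine $m_t$ packets into a pure term.
\item Combine one old block and $L/\ell$ packets into a new block.
\item Combine $m_t$ old blocks into a new block.
\end{enumerate}
The new blocks are $t$-balanced, and they satisfy (b) for $t-1$ by \eqref{eq:congruences}. Let the new head be the product of the old head, the $k_0<m_t$ unused old blocks, the unused packets and the remainder. It is $t$-balanced, because $u$ and all its other factors are. Denoting by $a$ its degree in $\xi_t,\zeta_t$, we therefore have
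\begin{equation}\label{eq:head}
\vartheta+k_0L=a+jM_t\qquad\text{for some }j\in\Z.
\end{equation}
Fewer than $m_t$ packets are unused, so $a<M_t+\ell\le M_t+\vartheta$. Hence $j\ge0$.

Put $B'=3^{r-t}B$. If $k_0=0$, then $a\le\vartheta\le B'$ by \eqref{eq:head}. If $k_0>0$, then the second operation stopped for lack of packets, so $a<L+2\ell\le B'$. Moreover, \eqref{eq:head} gives $j\ell\le(\vartheta+k_0L)/m_t\le2B'$. Thus $\vartheta'=a+j\ell$ is at most $3B'$. We also have $\vartheta'\ge\ell$: this is clear if $j\ge1$, and if $j=0$ then $\vartheta'=\vartheta+k_0L$. By \eqref{eq:congruences} and \eqref{eq:head}, $\vartheta+k_0L\equiv\vartheta'$ modulo $M_s$ for all $s<t$. So the new head satisfies (c).

The new head and each new block have degree at most $B'\le3^rB$ in $\xi_t,\zeta_t$. Each of them contains at most $m_t$ factors from among the old head and blocks. Hence (a) holds for $t-1$, and the induction is complete.

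For $t=0$, condition (a) says that the head and the blocks are balanced and have size at most $\sum_s3^rB\,m_1\cdots m_{s-1}/M_s$. This is at most $1$ by \eqref{eq:m}.
\end{proof}

\begin{proposition}\label{prop:low}
If $K$ satisfies $(\mathrm A_D)$, then every balanced term $u$ with $d(u)\le D$ is a polynomial in balanced terms of size at most $2$.
\end{proposition}

\begin{proof}
By $(\mathrm A_D)$ we may assume that the factor $f$ in \eqref{eq:term} is a product of bihomogeneous invariants of admissible weight. Let $d$ be its degree and $w\in\Z^r$ its weight, and put $I=\{t\mid w_t>0\}$. For $t\in I$ let $f_t$ be the product of those factors whose weight is a positive multiple of $e_t$. Let $f_0$ be the product of the remaining factors. Then $w(f_0)$ has no positive coordinate. For $i\in I\cup\{0\}$ and $t\in[r]$ with $t\neq i$ set
\[\nu_{i,t}=\xi_t^{\,\kappa\deg f_i+w_t(f_i)}\,\zeta_t^{-w_t(f_i)}.\]
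The exponents are non-negative by \eqref{eq:range}. This monomial has degree $\kappa\deg f_i<\ell$, and $f_i\nu_{i,t}$ is $t$-balanced.

We claim that $\prod_{i\ne t}\nu_{i,t}$ divides $\xi_t^{a_t}\zeta_t^{b_t}$. As $u$ is balanced, $a_t\equiv\kappa d+w_t$ and $b_t\equiv-w_t$ modulo $\ell$. By \eqref{eq:range} the first congruence gives
\[a_t\ge\kappa d+w_t=\sum_{i\in I\cup\{0\}}\bigl(\kappa\deg f_i+w_t(f_i)\bigr),\]
where all summands are non-negative. The exponent of $\zeta_t$ in $\prod_{i\ne t}\nu_{i,t}$ is $-w_t(f_0)$. If $t\notin I$, it equals $-w_t$, which is the least non-negative residue of $b_t$. If $t\in I$, it equals $w_t(f_t)-w_t<\ell-w_t\le b_t$. The claim follows.

Let $\nu_t=\xi_t^{a_t}\zeta_t^{b_t}/\prod_{i\ne t}\nu_{i,t}$. Then $u$ is the product of the terms
\[f_0\prod_t\nu_{0,t},\qquad f_i\,\nu_i\prod_{t\ne i}\nu_{i,t}\quad(i\in I),\qquad\nu_t\quad(t\in[r]\setminus I).\]
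For given $t$, all of these except the one containing $\nu_t$ are $t$-balanced by construction, so that one is $t$-balanced too. After splitting off pure terms we may assume that $\deg\nu_t<M_t+\ell$ for all $t$. Each of the displayed terms then has size at most $1+\sum_t\ell/M_t\le2$.
\end{proof}

\bigskip
\begin{proofof}{Theorem~\ref{thm:diagonal}}
Let $\mathcal R_K$ be the span of the balanced terms. It is the algebra of invariants of the finite group $\mu_\ell^r\times\prod_t\mu_{M_t}$ in $S(V)^K[\xi_1,\zeta_1,\dots,\xi_r,\zeta_r]$, where $(\varepsilon,\delta)$ multiplies the term \eqref{eq:term} by
\begin{equation}\label{eq:character}
\prod_t\varepsilon_t^{\,b_t+w_t(u)}\,\delta_t^{\,a_t+b_t-\kappa d(u)}.
\end{equation}
In particular, $\mathcal R_K$ is finitely generated. If $K$ satisfies $(\mathrm A_D)$, then by Propositions~\ref{prop:high} and \ref{prop:low} it is generated by finitely many balanced terms of size at most $2$. Fix such generators for each of these groups $K$. Choose a common multiple $E$ of $M_1,\dots,M_r$ that is prime to $p$ and satisfies $E\ge d(u)$ for all the fixed generators $u$. Put $E_t=E/M_t$.

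Let $X_t,Y_t$ $(t\in[r])$ be the standard basis of $\F^{2r}$, and identify $\xi_t$ with $X_t^{E_t}$ and $\zeta_t$ with $Y_t^{E_t}$. A term $u$ then becomes a homogeneous element of $S(W)$ of degree
\begin{equation}\label{eq:degree}
d(u)+E\|u\|.
\end{equation}
Let $\Delta$ consist of the transformations
\[X_t\mapsto\sigma_tX_t,\qquad Y_t\mapsto\sigma'_tY_t,\qquad v\mapsto\prod_t\varepsilon_t^{w_t}\delta_t^{-\kappa}\cdot v\quad(v\in V\text{ of weight }w),\]
where $\varepsilon_t\in\mu_\ell$, $\delta_t\in\mu_{M_t}$, $\sigma_t^{E_t}=\delta_t$ and $(\sigma'_t)^{E_t}=\varepsilon_t\delta_t$. The invariants of $K$ together with the subgroup of $\Delta$ given by $\varepsilon=\delta=1$ form the algebra $S(V)^K[\xi_1,\zeta_1,\dots,\xi_r,\zeta_r]$, and $\Delta$ acts on it by \eqref{eq:character}. Hence
\[S(W)^{K\Delta}=\mathcal R_K,\]
and (i) follows from \eqref{eq:degree} and the choice of $E$.

For (ii), let $f\in S(V)^K$ be indecomposable of degree $D$ and weight $\mathbf 1$, and put
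\[\nu=\prod_t\xi_t^{\kappa D+1}\zeta_t^{M_t-1}.\]
Then $f\nu$ is balanced, and its degree exceeds $rE$ by \eqref{eq:degree}. No monomial $\prod_t\xi_t^{a_t}\zeta_t^{b_t}\ne1$ dividing $\nu$ is balanced. Indeed, in a balanced one $a_t$ is divisible by $\ell$, so $a_t=0$ by \eqref{eq:ell}; then $b_t$ is divisible by $M_t$, so $b_t=0$. Suppose that $f\nu$ is a sum of products of two non-constant balanced terms, and compare the coefficients of $\nu$. In every product $uu'$ that contributes to this coefficient, both $d(u)$ and $d(u')$ are positive by what we just showed. Hence $f\in(S(V)^K_+)^2$, a contradiction. So $f\nu$ is indecomposable, and $\beta(K\Delta,W)>rE$.
\end{proofof}

\begin{remark}
The subgroups $N\Lambda$ in Theorem~\ref{thm:main} contain the large group $\Delta$, whose order is prime to $p$. Thus the special case of \eqref{eq:relative} in which $H$ is a Sylow $p$-subgroup is not decided here. Also, the finite field over which our examples are defined depends on $\Gamma$ and $r$.
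\end{remark}

\end{document}
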